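\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\eps{\varepsilon}
\newcommand\pl{\partial_\lambda}
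\newcommand\px{\partial_x}
\newcommand\pt{\partial_t}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp hyperbolicity criterion and local well-posedness for the hydrostatic free-surface Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-Lagrangian coordinates, two-dimensional hydrostatic flows with a free surface obey a quasilinear system whose coefficient is an integral operator in the vertical variable. Its spectrum was determined by Di Martino, El Hassanieh, Godlewski, Guillod and Sainte-Marie. On an open dense set of velocity profiles, we show that a Penrose-type condition is necessary and sufficient for this operator to be similar to a self-adjoint one, and we diagonalize it explicitly. Under the same condition, the nonlinear system with topography is locally well-posed in Sobolev spaces. Neither monotonicity nor convexity is required, and the velocity may have any number of extrema. The condition is sharp: arbitrarily close to a generic shear flow violating it, there are smooth initial data with no classical solution.
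\end{abstract}
\textsf{\textbf{MSC classes}}\quad 35Q31, 35L02, 35A01, 35R25, 45K05, 76E05

\tableofcontents

\section{Introduction}

Long waves on a layer of ideal fluid are governed by the Saint-Venant equations when the horizontal velocity does not depend on the depth. For sheared flows, these are replaced by the hydrostatic Euler system with free surface, which goes back to Benney \cite{Benney}. The vertical velocity is then recovered from incompressibility at the cost of one horizontal derivative, and the solvability of the Cauchy problem depends on the shape of the velocity profile.
\medskip

The semi-Lagrangian coordinates of Zakharov \cite{Zakharov} give this system the form $\pt U+A(U)\px U=0$ over a flat bottom, where $A(U)$ acts on functions of the vertical label. Di Martino, El Hassanieh, Godlewski, Guillod and Sainte-Marie \cite[Theorem 4.1]{DEGGS} proved that the spectrum of $A(U)$ consists of the range of the velocity and the zeros of a dispersion function $D$. They also showed that it is real for monotonic profiles satisfying a Rayleigh or Fj\o rtoft condition. A real spectrum does not by itself give any estimate, and both the diagonalization and the local well-posedness are left open in \cite{DEGGS}.

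The closest earlier results are due to Teshukov, for whose work we follow the accounts in \cite{CEGP,DEGGS}. For monotonic profiles, he formulated hyperbolicity in terms of the boundary values of $D$, found the Riemann invariants \cite{T85,T94}, and studied the Cauchy problem \cite{T92}. Teshukov and Sterkhova \cite{TS} extended the hyperbolicity condition to profiles with a single extremum. Our condition is the natural extension of theirs. Chesnokov, El, Gavrilyuk and Pavlov \cite{CEGP} verified it for monotonic Rayleigh and Fj\o rtoft profiles, and set non-monotonic profiles aside because of the singularity at the extremum.
\medskip

Local solutions are known for analytic data, in a fixed domain \cite{KTVZ} and with a free boundary \cite{IKZ}. Between rigid walls, the theory in finite regularity of Brenier \cite{Brenier} and of Masmoudi and Wong \cite{MW} rests on strict convexity, while unstable profiles cause linear \cite{Renardy} and nonlinear \cite{HKN} ill-posedness. On the kinetic side, Besse \cite{Besse} diagonalized and solved a closely related system, and Baradat \cite{Baradat} proved ill-posedness around rough unstable distributions. Han-Kwan and Rousset \cite{HKR} solved the Vlasov--Dirac--Benney equation for smooth distributions satisfying the condition of Penrose \cite{Penrose}. Their theorem does not apply here. The distribution of velocities in a water column jumps at the bottom and surface velocities, and has an inverse square root singularity at each interior extremum.
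\medskip

We obtain three results. They concern generic profiles, meaning that the critical points of the velocity are non-degenerate and that its local extrema have distinct values.
\begin{itemize}[nolistsep]
\item The description of the spectrum in \cite{DEGGS} is strengthened to a diagonalization. On a natural Hilbert space, $A(U)$ is similar to a self-adjoint operator exactly when $D$ has no zero off the real axis or on the continuous spectrum. Equivalently, the spectrum is real for all nearby profiles (Theorem~\ref{thm:diag}).
\item Under this condition, the system with topography is locally well-posed in Sobolev spaces, without loss of derivatives (Theorem~\ref{thm:wp}). To our knowledge, no such result was available for non-monotonic flows with a free surface.
\item When the condition fails for a shear flow, existence itself fails for some nearby smooth data (Theorem~\ref{thm:ill}).
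\end{itemize}
The main point is the choice of a characteristic variable. We divide the linearization of Teshukov's Riemann invariant by $D$ and by the vorticity. The quotient is uniformly controlled across the extrema of the velocity, even when an extremum leaves the fluid through its boundary, and it solves a transport equation with bounded coefficients. For a fixed steady state, transforms of a similar kind are known for the Vlasov \cite{Morrison} and Rayleigh \cite{WZZ} operators.
\medskip

Section~\ref{sec:setting} contains the definitions and the statements. The operator is diagonalized in Section~\ref{sec:diag}, and the Cauchy problem is treated in Section~\ref{sec:cauchy}. In Section~\ref{sec:examples}, we check the criterion for Rayleigh and Fj\o rtoft profiles and for profiles with arbitrarily many extrema. Only one horizontal variable is considered. We do not classify the non-generic profiles, and we have not tried to optimize the regularity.

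\section{Hyperbolic profiles of the semi-Lagrangian system}\label{sec:setting}

In this section we recall the equations, define hyperbolicity and state the results. The proofs are given in the next two sections.

\subsection{The system in semi-Lagrangian coordinates}

The fluid occupies the region $z_b(x)<z<\eta(t,x)$, $x\in\R$, and satisfies
\begin{equation}\label{eq:euler}
\pt u+u\px u+w\partial_z u+g\px\eta=0,\qquad \px u+\partial_z w=0,
\end{equation}
with $g>0$ and kinematic conditions on both boundaries. Let $I=(0,1)$ and $\Omega=\R\times I$. We foliate the fluid by material curves $z=z_b(x)+\varphi(t,x,\lambda)$, $\lambda\in\bar I$, and from now on regard $u$ as a function of $(t,x,\lambda)$. With $H=\pl\varphi>0$, the unknown $U=(H,u)$ solves
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\pt H+\px(Hu)&=0,\\
\pt u+u\px u+g\px h&=-g\px z_b,
\end{aligned}\right.
\qquad h=\int_0^1H\dd\lambda .
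\end{equation}
Here $\varphi=\int_0^\lambda H$ and $\eta=z_b+h$. The vorticity $\omega=\pl u/H$ satisfies $\pt\omega+u\px\omega=0$. The passage between classical solutions of \eqref{eq:euler} and \eqref{eq:system} is justified in \cite[Theorems 2.3--2.5]{DEGGS}.

Perturbations are denoted by a dot. For $\dot U=(\dot H,\dot u)$ we set
\[
\dot\varphi=\int_0^\lambda\dot H,\qquad \dot h=\dot\varphi(1),\qquad
\dot\omega=\frac{\pl\dot u-\omega\dot H}{H},\qquad a=\dot u-\omega\dot\varphi .
\]
The left-hand side of \eqref{eq:system} is $\pt U+A(U)\px U$, where
\[
A(U)\dot U=(u\dot H+H\dot u,\;u\dot u+g\dot h).
\]

\subsection{Generic and hyperbolic profiles}

A \emph{profile} is an element of $\cP=\{(H,u)\in C^4(\bar I)\times C^5(\bar I):H>0\}$. For $c\in\CC\setminus u(\bar I)$, let
\[
G[f](c)=\int_0^1\frac{f}{(c-u)^2}\dd\lambda,\qquad D(c)=1-gG[H](c).
\]
By \cite[Theorem 4.1 and Proposition 4.6]{DEGGS}, the spectrum of $A(U)$ on $L^2(I)^2$ is the union of $u(\bar I)$ and the zeros of $D$, and the non-real zeros satisfy
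\begin{equation}\label{eq:howard}
\Re c\in u(\bar I),\qquad|\Im c|\le\sqrt{gh}.
\end{equation}
Let $\cE=\{0,1\}\cup\{\lambda:\pl u(\lambda)=0\}$, and let $\Sigma=u(\cE)$ be the set of singular values. For real $v\notin\Sigma$ and $f\in H^2(I)$, the limits $G[f](v\pm i0)$ exist, and the Plemelj formula in the variable $u$ gives
\begin{equation}\label{eq:jump}
G[f](v+i0)-G[f](v-i0)=2\pi i\sum_{u(\lambda)=v}\frac1{|\pl u|}\,\pl\Bigl(\frac f{\pl u}\Bigr).
\end{equation}
Unless otherwise stated, a function of $c$ is evaluated at real points as a limit from above.

\begin{definition}
A profile is \emph{generic} if $|\pl u|+|\pl^2u|>0$ on $\bar I$ and $u$ is injective on $\cE$. A generic profile is \emph{hyperbolic} if
\[
D(c)\ne0\quad\text{whenever}\quad\Im c>0\quad\text{or}\quad c\in u(\bar I)\setminus\Sigma .
\]
\end{definition}

Neither notion depends on the foliation, since $H\dd\lambda=\mathrm dz$. Critical points at the bottom or at the surface are allowed. Generic profiles are dense in $\cP$, as are Morse functions with distinct critical values. They also form an open set. Indeed, a small perturbation can only split a point of $\cE$ in two at a critical endpoint, and $u$ is strictly monotonic between the two resulting points.

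The space $L^2(I)^2$ is not suitable for a diagonalization. There, $A$ is a rank-one perturbation of a Jordan block of multiplication operators, so the essential norm of $e^{itA}$ is at least $|t|\max H$. We use instead the completion $X$ of the complex space $B=L^2(I)\times H^1(I)$ for the norm
\[
|\dot U|_U^2=\|\dot\varphi\|_{L^2}^2+\|\dot\omega\|_{L^2}^2+|\dot h|^2+|\dot u(0)|^2 .
\]
Since
\begin{equation}\label{eq:a}
\pl a=H\dot\omega-\dot\varphi\,\pl\omega,\qquad a(0)=\dot u(0),
\end{equation}
the coordinates $(a,\dot\varphi,\dot h)$ identify $X$ with $H^1(I)\times L^2(I)\times\CC$, with equivalent norms. With $\psi=\int_0^\lambda Ha$, the operator $A$ maps these coordinates to $(ua-\omega\psi+g\dot h,\ u\dot\varphi+\psi,\ u(1)\dot h+\psi(1))$, so it is bounded on $X$.

Finally, we define
\begin{gather}
N(c)=g\int_0^1\Bigl(\frac{\dot H}{c-u}+\frac{H\dot u}{(c-u)^2}\Bigr)\dd\lambda
=\frac{g\dot h}{c-u(1)}+gG[Ha](c),\qquad m=\frac ND,\label{eq:N}\\
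Z=\frac{\dot u+m(u)}{\omega}=\dot\varphi+q,\qquad q=\frac{a+m(u)}{\omega}.\label{eq:Z}
\end{gather}
We write $N[\dot U]$, $Z[\dot U]$ and so on when the perturbation has to be specified.

\subsection{Statement of the results}

\begin{theorem}\label{thm:diag}
For a generic profile $U$, the following properties are equivalent:
\begin{enumerate}[label=(\roman*),nolistsep]
\item $U$ is hyperbolic;
\item the spectrum of $A(U')$ on $L^2(I)^2$ is real for every $U'$ in a neighborhood of $U$ in $\cP$;
\item $A(U)$ is similar on $X$ to a self-adjoint operator.
\end{enumerate}
When they hold, $D$ has exactly two zeros $c_\pm$ outside $u(\bar I)$, which are real and simple. The map
\[
\cR:X\to L^2(I)^2\times\CC^2,\qquad\dot U\mapsto\bigl(Z,\dot\omega,N(c_-),N(c_+)\bigr)
\]
is then an isomorphism, and
\[
\cR A\cR^{-1}=\diag(u,u,c_-,c_+).
\]
Hyperbolic profiles form an open subset of $\cP$, on which $\|\cR\|$ and $\|\cR^{-1}\|$ are locally bounded.
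\end{theorem}

For the Cauchy problem, we fix a smooth profile $U_*$, which is the shear flow at infinity. A state and a topography are measured through
\[
V=\bigl(\varphi-\varphi_*,\ \omega-\omega_*,\ h-h_*,\ (u-u_*)|_{\lambda=0},\ \px z_b\bigr)
\]
in the space $\cH^s=H^s(\Omega)^2\times H^s(\R)^3$, whose norm is denoted by $\|\cdot\|_s$. Note that $V$ determines $U$.

\begin{theorem}\label{thm:wp}
Let $s\ge7$ be an integer and let $U_*$ be hyperbolic. Let $(U_0,z_b)$ be such that $V_0\in\cH^s$ and $U_0(x,\cdot)$ is hyperbolic for every $x\in\R$. Then there is $T>0$ such that \eqref{eq:system} has a solution with $U(0)=U_0$ and $V\in C([0,T];\cH^s)$, all of whose profiles are hyperbolic. It is unique among solutions with $V\in L^\infty(0,T;\cH^s)$ and $\inf H>0$.

The same $T$ can be used for all data in a neighborhood of $V_0$ in $\cH^s$. On this neighborhood, the solution map is continuous with values in $C([0,T];\cH^s)$, and Lipschitz for the norm of $\cH^0$.
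\end{theorem}

With the initial foliation $\varphi_0=\lambda h_0$, the regularity assumption says that the depth, the vorticity, the bottom velocity and the bottom slope are $H^s$ perturbations of those of a shear flow.

\begin{theorem}\label{thm:ill}
Let $z_b=0$, and let $U_*$ be a limit in $C^\infty(\bar I)^2$ of profiles having a non-real eigenvalue. This holds in particular for every smooth generic profile which is not hyperbolic. Then there are smooth data $U_0$, equal to $U_*$ for $|x|\ge3$ and arbitrarily close to $U_*$ in $C^\infty$, for which \eqref{eq:system} has no solution in $C^1([0,T]\times[-2,2]\times\bar I)$ for any $T>0$.
\end{theorem}

Since hyperbolicity is an open condition, the last two theorems give the following characterization.

\begin{corollary}
Let $z_b=0$ and let $U_*$ be smooth and generic. Then $U_*$ is hyperbolic if and only if, for some $k$, every smooth compactly supported perturbation of $U_*$ which is small enough in $H^k(\Omega)^2$ gives rise to a local $C^1$ solution.
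\end{corollary}

\section{Diagonalization of the operator}\label{sec:diag}

We first bound $\cR$ from above. The lower bound will then follow by duality from a Parseval identity. The facts we use about the Cauchy transform $\cC$ are recalled in Appendix~\ref{sec:appendix}.

\subsection{Estimates on the continuous spectrum}

\begin{proposition}\label{prop:q}
Every hyperbolic profile $U_0$ has a neighborhood in $\cP$ which consists of hyperbolic profiles, and on which, with a uniform constant,
\begin{equation}\label{eq:q}
\|q\|_{L^2}\le C\bigl(\|a\|_{H^1}+|\dot h|\bigr),\qquad
\|q\|_{L^\infty}\le C\bigl(\|a\|_{H^2}+|\dot h|\bigr)
\end{equation}
for all $a\in H^2(I)$ and $\dot h\in\CC$. In particular, $Z$ extends continuously to $X$.
\end{proposition}

\begin{proof}
Fix $v_0\in u_0(\bar I)$, and let $\Delta=\{c:\Im c\ge0,\ |c-v_0|<\delta\}$ and $J=\Delta\cap\R$. We show that, for $\delta$ small and $U$ close to $U_0$, one has $|D|\gtrsim1$ on $\Delta\setminus\Sigma$ and \eqref{eq:q} holds on $u^{-1}(J)$. The implicit constants are uniform in $U$ and do not deteriorate when $\delta$ is decreased.

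The set $u_0^{-1}(v_0)$ is finite and contains at most one point $\lambda_0$ of $\cE(U_0)$. Let $\chi$ be a cut-off with small support, equal to $1$ near $\lambda_0$. We take $\chi=0$ if there is no such point. A partition of unity splits $G[(1-\chi)f]$ into a term in which $u$ stays away from $\Delta$, and finitely many terms in which $y=u$ is a coordinate. The latter have the form $\int\tilde f(y)(c-y)^{-2}\dd y=-\cC\tilde f'(c)$ with $\tilde f$ compactly supported. By \eqref{eq:cauchy},
\begin{equation}\label{eq:reg}
\|G[(1-\chi)f]\|_{L^2(J)}\lesssim\|f\|_{H^1},\qquad
\|G[(1-\chi)f]\|_{C^{0,1/2}(\Delta)}\lesssim\|f\|_{H^2}.
\end{equation}
The rest of the proof is divided into six steps.

\begin{enumerate}[wide]
\item \emph{Regular value.} Suppose that $\chi=0$. The functions $D$ are equicontinuous on $\Delta$, and converge pointwise in $\Im c>0$ as $U\to U_0$. As $U_0$ is hyperbolic, we get $|D|\gtrsim1$ on $\Delta$. Moreover $|\omega|\gtrsim1$ on $u^{-1}(J)$, so \eqref{eq:q} follows there from \eqref{eq:N} and \eqref{eq:reg}.

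\item \emph{Non-critical endpoint.} Suppose that $\lambda_0\in\{0,1\}$ and $\pl u_0(\lambda_0)\ne0$, and let $v_*=u(\lambda_0)$. In the coordinate $y=u$, the function $\tilde f=\chi f/|\pl u|$ lives on a half-line $\ell_*$ with endpoint $v_*$. An integration by parts gives
\[
(c-v_*)G[\chi f](c)=-\int_{\ell_*}\frac{(y-v_*)\tilde f'(y)}{c-y}\dd y .
\]
The numerator vanishes at $v_*$, so its extension by zero is in $H^1(\R)$ when $f\in H^2$. Hence $(c-v_*)G[f]$ satisfies both bounds in \eqref{eq:reg}, and
\begin{equation}\label{eq:pole}
\lim_{c\to v_*}(c-v_*)G[f](c)=\pm\frac{f(\lambda_0)}{\pl u(\lambda_0)},
\end{equation}
with the plus sign for $\lambda_0=1$. Therefore $|(c-v_*)D|\gtrsim1$ on $\Delta$. We conclude as in Step 1, after multiplying $N$ and $D$ by $c-v_*$.

\item \emph{Critical point: upper bounds.} Suppose that $\pl u_0(\lambda_0)=0$. Changing $u$ into $-u$ and $c$ into $-\bar c$ if necessary, we assume that $\pl^2u_0(\lambda_0)>0$. We extend $H$, $u$ and $a$ beyond $\bar I$ by a fixed linear operator which is bounded on $C^k$ and $H^k$ for $k\le5$. Then $u$ has a unique critical point $\lambda_*$ near $\lambda_0$, possibly outside $\bar I$. With $v_*=u(\lambda_*)$, Taylor's formula provides a coordinate $y$, uniformly of class $C^3$ together with its inverse, in which $u=v_*+y^2$.

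If $\lambda_0$ is an endpoint, we orient $y$ so that $\bar I$ corresponds locally to $y\ge y_0$. The number $y_0$ is small and may have either sign. If $\lambda_0\in I$, we set $y_0=-\infty$. Write $c=v_*+\zeta^2$ with $\zeta$ in the closed first quadrant. Then
\[
G[\chi f]=\int_{y_0}^\infty\frac{\tilde f(y)}{(\zeta^2-y^2)^2}\dd y,\qquad
\tilde f=\chi f\,\Bigl|\frac{\mathrm d\lambda}{\mathrm dy}\Bigr| .
\]
We use the weights
\[
\ell=|\zeta|+\max(y_0,0),\qquad
d=\dist(c,\Sigma)=\begin{cases}|\zeta^2-y_0^2|&\text{if }y_0\ge0,\\
\min(|\zeta|^2,|\zeta^2-y_0^2|)&\text{if }y_0<0.\end{cases}
\]
Note that $d\le\ell^2$, and that $\mathrm dv/\ell\le2|\mathrm d\zeta|$ along $J$.

Let $\sigma\ge0$, and let $p$ satisfy $p(0)=0$ and $p'\in L^2(\R)$. Since
\[
\frac{2(\zeta^2-\sigma^2)}{(\zeta^2-y^2)^2}=\frac1y\,\partial_y\frac{y^2-\sigma^2}{\zeta^2-y^2},
\]
an integration by parts yields
\begin{equation}\label{eq:fold}
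4(\zeta^2-\sigma^2)\int_\sigma^\infty\frac{p(y)}{(\zeta^2-y^2)^2}\dd y=\cC r_\sigma(\zeta),
\end{equation}
where $r_\sigma$ is the odd function equal to $(1-\sigma^2/y^2)_+\,(p/y-p')$ for $y>0$. Hardy's inequality gives $\|r_\sigma\|_{L^2}\lesssim\|p'\|_{L^2}$. If $p'\in H^1$, the formula $p/y=\int_0^1p'(\tau y)\dd\tau$ shows that $r_0\in H^1$ and $r_0(0)=0$. As $|r_\sigma'|\le|r_0'|+2|r_0/y|$, we obtain $\|r_\sigma\|_{H^1}\lesssim\|p'\|_{H^1}$. Both bounds are uniform in $\sigma$.

If $y_0\ge0$, we apply \eqref{eq:fold} with $\sigma=y_0$. If $y_0<0$, we write $\int_{y_0}^\infty=\int_0^\infty+\int_{-\infty}^0-\int_{-\infty}^{y_0}$ and apply it with $\sigma=0$ and $\sigma=|y_0|$. Along $J$, the variable $\zeta$ runs over the real and imaginary half-axes. So \eqref{eq:cauchy} and \eqref{eq:reg} give, for an extended function $f$ with $f(\lambda_*)=0$,
\begin{equation}\label{eq:foldbound}
\int_Jd^2\,|G[f]|^2\,\frac{\mathrm dv}{\ell}\lesssim\|f\|_{H^1}^2,\qquad
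\sup_{\Delta\setminus\Sigma}d\,|G[f]|\lesssim\|f\|_{H^2}.
\end{equation}
The same argument with $p=\tilde H-\tilde H(0)$ gives
\begin{equation}\label{eq:model}
G[H]=\tilde H(0)\,\Theta+O(1/d),\qquad
\Theta=\int_{y_0}^\infty\frac{\mathrm dy}{(\zeta^2-y^2)^2},\qquad\tilde H(0)\gtrsim1 .
\end{equation}

\item \emph{Critical point: lower bound for $D$.} We claim that $d\ell\,|\Theta|\gtrsim1$. By homogeneity, it is enough to take $y_0\in\{-\infty,-1,0,1\}$ and $\zeta$ in the whole quadrant. We have $\Theta=-i\pi/(4\zeta^3)$ for $y_0=0$, and twice this value for $y_0=-\infty$. In the other two cases, integrations by parts give
\begin{align*}
2(\zeta^2-1)\Theta&=\int_1^\infty\frac{1-y^{-2}}{\zeta^2-y^2}\dd y&&\text{if }y_0=1,\\
2\zeta^2\Theta&=\frac1{\zeta^2-1}+\int_{-1}^\infty\frac{\mathrm dy}{\zeta^2-y^2}&&\text{if }y_0=-1 .
\end{align*}
As functions of $\zeta^2$, the right-hand sides are Cauchy transforms of positive measures, carried by $[1,\infty)$ and $[0,\infty)$ respectively and with positive density inside these half-lines. They have negative imaginary part in the upper half-plane and inside the half-line, and they are negative to the left of it. Thus $\Theta$ does not vanish. Furthermore, $d\ell\,|\Theta|$ is continuous where $d>0$. It tends to $\pi/4$ at infinity, has a positive limit at $\zeta=1$, and tends to $\pi/2$ at $\zeta=0$ when $y_0=-1$. This proves the claim. Since $\ell$ is small on $\Delta$, \eqref{eq:model} implies
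\begin{equation}\label{eq:Dlow}
|D|\gtrsim\frac1{d\ell}\quad\text{on }\Delta\setminus\Sigma .
\end{equation}

\item \emph{Critical point: estimate of $q$.} Let $\beta=a(\lambda_*)$. The leading singularities of $N$ and $D$ cancel in
\begin{equation}\label{eq:cancel}
N+\beta D=\beta+\frac{g\dot h}{c-u(1)}+gG[H(a-\beta)] .
\end{equation}
Since $d\le|c-u(1)|$, we deduce from \eqref{eq:Dlow} that
\[
|m+\beta|\lesssim\ell\,\bigl(|\beta|+|\dot h|+d\,|G[H(a-\beta)]|\bigr).
\]
By \eqref{eq:foldbound},
\[
\int_J\frac{|m+\beta|^2}{\ell^3}\dd v\lesssim\|a\|_{H^1}^2+|\dot h|^2,\qquad
\sup_{J\setminus\Sigma}\frac{|m+\beta|}{\ell}\lesssim\|a\|_{H^2}+|\dot h| .
\]
If $v=u(\lambda)\in J$, then $|\omega(\lambda)|\gtrsim\ell(v)$. Indeed, near $\lambda_0$ we have $|\omega|\gtrsim|y|=\zeta\ge\ell/2$, and elsewhere $|\omega|\gtrsim1$. Therefore $\mathrm d\lambda\lesssim\mathrm dv/\ell$ on each of the boundedly many monotonic branches of $u$, and $(m(u)+\beta)/\omega$ satisfies \eqref{eq:q} on $u^{-1}(J)$. So does $(a-\beta)/\omega$, by Hardy's inequality and the mean value theorem. The sum of these two functions is $q$.

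\item \emph{Conclusion.} Finitely many intervals $J$ cover $u_0(\bar I)$, and they also cover $u(\bar I)$ for $U$ close to $U_0$. This proves \eqref{eq:q}, and shows that $D$ has no zero in a fixed neighborhood of $u_0(\bar I)$. If profiles tending to $U_0$ had non-real zeros, then by \eqref{eq:howard} these would accumulate at a non-real zero for $U_0$. Hence all nearby profiles are hyperbolic.\qedhere
\end{enumerate}
\end{proof}

Steps 2 to 4 only use genericity, and show that $|D|\to\infty$ at each point of $\Sigma$. On each component of $\R\setminus u(\bar I)$, the derivative $D'$ does not vanish and $D$ ranges over $(-\infty,1)$. This gives the two simple zeros $c_\pm$, as in \cite[Proposition 4.7]{DEGGS}. They depend continuously on $U$.

\subsection{A Parseval identity}

Let $\kappa=2\Re\bigl(\bar a(1)\dot h\bigr)+\omega(1)|\dot h|^2$, and consider the Hermitian form
\[
Q(\dot U)=\kappa+\int_0^1\Bigl(|\dot\varphi|^2\pl\omega-2H\Re\bigl(\dot\omega\bar{\dot\varphi}\bigr)\Bigr)\dd\lambda .
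\]
It is the Hessian of the momentum $\int Hu\dd\lambda$, and is indefinite.

\begin{proposition}\label{prop:parseval}
If $U$ is hyperbolic, then for every $\dot U\in X$,
\[
Q(\dot U)=\int_0^1\Bigl(|Z|^2\pl\omega-2H\Re\bigl(\dot\omega\bar Z\bigr)\Bigr)\dd\lambda
+\sum_\pm\frac{|N(c_\pm)|^2}{gD'(c_\pm)} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:a} and \eqref{eq:Z}, the identity is equivalent to
\begin{equation}\label{eq:kappa}
\kappa=\sum_\pm\frac{|N(c_\pm)|^2}{gD'(c_\pm)}-\int_0^1\bigl(2\Re(\bar q\,\pl a)-|q|^2\pl\omega\bigr)\dd\lambda .
\end{equation}
By \eqref{eq:q}, we may assume that $a$ is smooth. Let $N^*(c)=\overline{N(\bar c)}$ and
\[
\Psi=\frac{NN^*}{D}+gG[H|a|^2]+\frac{g\kappa}{c-u(1)} .
\]
Then $\Psi(\bar c)=\overline{\Psi(c)}$, and $c\Psi\to g\kappa$ at infinity. The only poles of $\Psi$ outside $u(\bar I)$ are $c_\pm$. We apply the residue theorem, which requires two computations.

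\begin{enumerate}[wide]
\item \emph{Jump.} Let $v\in u(\bar I)\setminus\Sigma$ and $\mu=m(v+i0)$, and denote by $j(f)$ the jump $f(v+i0)-f(v-i0)$. Since $N(v-i0)=\mu D(v+i0)-j(N)$, we have
\[
j(NN^*/D)=\mu\,\overline{N(v-i0)}-\bar\mu\,N(v-i0)=\bar\mu\,j(N)-\mu\,\overline{j(N)}-|\mu|^2j(D).
\]
By \eqref{eq:jump}, $\Psi$ therefore has the same jump as $gG[H|a+\mu|^2]$ with $\mu$ frozen:
\[
j(\Psi)=2\pi ig\sum_{u(\lambda)=v}\frac{2\Re(\bar q\,\pl a)-|q|^2\pl\omega}{|\pl u|}.
\]

\item \emph{Singular values.} Let $\lambda_0\in\cE$ and $v_*=u(\lambda_0)$. We show that $(c-v_*)\Psi\to0$ as $c\to v_*$. At a non-critical endpoint, \eqref{eq:pole} gives the limit
\[
-\frac{g|a+\omega\dot h|^2}\omega+\frac{g|a|^2}\omega+g\kappa=0\quad\text{if }\lambda_0=1,\qquad
\frac{g|a|^2}\omega-\frac{g|a|^2}\omega=0\quad\text{if }\lambda_0=0,
\]
where $a$ and $\omega$ are evaluated at $\lambda_0$. At a critical point, we set $\beta=a(\lambda_0)$ and write
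\[
\Psi=\frac{(N+\beta D)(N^*+\bar\beta D)}D-|\beta|^2+gG[H|a-\beta|^2]+g\,\frac{\kappa-2\Re(\bar\beta\dot h)}{c-u(1)} .
\]
Here $y_0\in\{0,-\infty\}$, so $d=\ell^2=|c-v_*|$. The first term is $O(\ell/d)$ by \eqref{eq:foldbound}, \eqref{eq:Dlow} and \eqref{eq:cancel}. The last term vanishes if $\lambda_0=1$ and is bounded otherwise. The third term is $o(1/d)$ by \eqref{eq:reg} and \eqref{eq:fold}. Indeed, $\cC r_0$ is continuous with $\cC r_0(0)=2\int_0^\infty(p/y)'\dd y=-2p'(0)$, and $H|a-\beta|^2$ vanishes to second order at $\lambda_0$.
\end{enumerate}
We now shrink a large circle onto $u(\bar I)\cup\{c_\pm\}$. Small circles around the points of $\Sigma$ contribute nothing in the limit, so
\[
g\kappa=\sum_\pm\frac{|N(c_\pm)|^2}{D'(c_\pm)}-\frac1{2\pi i}\int_{u(\bar I)}j(\Psi)\dd v .
\]
The change of variable $v=u(\lambda)$ gives \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of the characterization}

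\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The first expression in \eqref{eq:N} gives, on $B$ and then on $X$ by density,
\begin{equation}\label{eq:NA}
N[A\dot U](c)=cN[\dot U](c)-g\dot h\,D(c).
\end{equation}
Proposition~\ref{prop:q} shows that (i) is an open condition and implies (ii). Steps 1 and 2 below prove the assertions on $\cR$, hence that (i) implies (iii). Steps 3 and 4 prove the converses.

\begin{enumerate}[wide]
\item \emph{Bounds on $\cR$.} Assume (i). By \eqref{eq:NA}, $m[A\dot U]=cm-g\dot h$, so that $Z[A\dot U]=uZ$. Directly, $\dot\omega[A\dot U]=u\dot\omega$. Thus $\cR A=\Lambda\cR$ with $\Lambda=\diag(u,u,c_-,c_+)$. The map $\cR$ is bounded by \eqref{eq:q}.

In the coordinates $(\dot\varphi,\dot\omega,\dot h,a(1))\in L^2(I)^2\times\CC^2$ of $X$, the form $Q$ is block diagonal, with blocks
\[
\begin{pmatrix}\pl\omega&-H\\-H&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}\omega(1)&1\\1&0\end{pmatrix}.
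\]
Both have bounded inverses. Polarizing Proposition~\ref{prop:parseval}, we obtain
\[
|\dot U|_U\lesssim\sup_{|\dot U'|_U\le1}|Q(\dot U,\dot U')|\lesssim\|\cR\|\,\|\cR\dot U\| ,
\]
with locally uniform constants.

\item \emph{Surjectivity.} The range of $\cR$ is closed and invariant under $\Lambda$, hence under every continuous function of $\Lambda$. Let $(f_1,f_2,f_-,f_+)$ be orthogonal to it. Since $c_\pm$ are isolated in the spectrum of $\Lambda$ and the functionals $N(c_\pm)$ are non-zero, $f_\pm=0$. Moreover, for each $\dot U$ and almost every $v\in u(\bar I)\setminus\Sigma$,
\[
\sum_{u(\lambda)=v}\frac{\bar f_1Z+\bar f_2\dot\omega}{|\pl u|}=0 .
\]
For fixed $v$, the sum is continuous with respect to $(a,\dot\varphi,\dot h)\in C^2(\bar I)\times C^0(\bar I)\times\CC$. This space is separable, so for almost every $v$ the sum vanishes on all of it. For such a $v$, take $a$ vanishing on $u^{-1}(v)$, and choose $\dot h$ so that $N(v)=0$. At the points of $u^{-1}(v)$ we then have $Z=\dot\varphi$ and $H\dot\omega=\pl a+\dot\varphi\,\pl\omega$, and these values can be prescribed freely. Hence $f_1=f_2=0$.

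\item \emph{(iii) implies (i).} Under (iii), $\|(c-A)^{-1}\|\le C/\Im c$ for $\Im c>0$, and \eqref{eq:NA} gives
\[
|N[\dot U](c)|\le C\,\frac{|D(c)|}{\Im c}\,|\dot U|_U .
\]
Taking $a=0$ and $\dot h=1$ shows that $D(c)\ne0$. Suppose that $D(v)=0$ for some $v\in u(\bar I)\setminus\Sigma$. Near $v$, the derivative $D'$ is, up to a holomorphic term, the Cauchy transform of an $H^1$ function. So $D(v+i\eps)=O(\eps)$, and the functionals $N(v+i\eps)$ are uniformly bounded on $X$. Take $\dot h=0$ and $a$ supported near one point of $u^{-1}(v)$, with $Ha/|\pl u|=\eps^{1/2}f((u-v)/\eps)$ and $f\in C_c^\infty(\R)$. Then $a$ is bounded in $H^1$, whereas
\[
N(v+i\eps)=g\,\eps^{-1/2}\int_\R\frac{f(y)}{(i-y)^2}\dd y .
\]
This is a contradiction for a suitable $f$.

\item \emph{(ii) implies (i).} Non-real zeros of $D$ are eigenvalues, so they are excluded. Suppose that $D(v)=0$ for some $v\in u(\bar I)\setminus\Sigma$. Choose smooth real functions $f_1,f_2$ such that $G[f_1](v)>0$ and $\Im G[f_2](v)\ne0$. For $f_1$ take a bump away from $u^{-1}(v)$, and for $f_2$ use \eqref{eq:jump}. For small $\eps>0$, the equation
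\[
gG[\tau_1f_1+\tau_2f_2](v+i\eps)=D(v+i\eps)
\]
has a real solution $(\tau_1,\tau_2)$, which tends to zero with $\eps$. The profile $(H+\tau_1f_1+\tau_2f_2,u)$ has the eigenvalue $v+i\eps$, contradicting (ii).\qedhere
\end{enumerate}
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

For a non-monotonic profile, $\cR$ couples distinct labels having the same velocity. It thus involves compositions with maps depending on $U$, and differentiating it with respect to $U$ costs a derivative. We avoid this by differentiating only along particle trajectories, which preserve the coupling.

We call a set $\cU$ of hyperbolic profiles \emph{uniform} if it is bounded in $\cP$ and if the following are bounded on it: $1/H$, the constant in \eqref{eq:q}, $\|\cR^{\pm1}\|$, $1/\dist(c_\pm,u(\bar I))$ and $1/|D'(c_\pm)|$. By Section~\ref{sec:diag}, every compact set of hyperbolic profiles has a uniform neighborhood. A solution is \emph{regular} if $\inf H>0$ and $V$ is continuous in time with values in every $\cH^k$. For functions on $\Omega$, we write $\|\dot U\|_U^2=\int_\R|\dot U(x)|_{U(x)}^2\dd x$. Constants denoted by $C_0$ depend only on $\cU$ and $s$.

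\subsection{The linearized system}

Let $\Gamma(t,x,c)=g\int_0^1H(c-u)^{-1}\dd\lambda$. Its differential with respect to $U$ is $N$, and $\partial_c\Gamma=D-1$. The function $c+\Gamma$ generates the Riemann invariants of \cite{Zakharov,T85}. Let
\[
\cT=\pt+c\,\px-g\,\px\eta\,\partial_c .
\]
For any $U$ of class $C^1$, let $E=\pt U+A\px U+(0,g\px z_b)$ be the residual of \eqref{eq:system}. From \eqref{eq:NA} and $N[(0,1)]=1-D$, we get
\begin{equation}\label{eq:Gamma}
\cT\Gamma=g\px h+N[E].
\end{equation}

\begin{proposition}\label{prop:linear}
Let $U$ be a regular solution on $[0,T]$ whose profiles lie in a uniform set $\cU$, with $\|U(t)\|_{C^3_b(\Omega)}\le M$. Let $\cL\dot U=\pt\dot U+\px(A(U)\dot U)$. Then every $\dot U\in W^{1,1}(0,T;H^2(\Omega)^2)$ satisfies
\[
\|\dot U(t)\|_{U(t)}\le C_0\|\dot U(0)\|_{U(0)}+C(\cU,M)\int_0^t\bigl(\|\dot U\|_U+\|\cL\dot U\|_U\bigr)\dd\tau .
\]
\end{proposition}

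\begin{proof}
By density we may take $\dot U$ smooth with bounded support. Let $F=(F_1,F_2)=\cL\dot U$. We differentiate \eqref{eq:Gamma} with respect to $c$ and with respect to $U$, at a solution. This gives
\begin{equation}\label{eq:TN}
\cT D=-N[\px U],\qquad\cT N=gD\,\px\dot h+N[F],
\end{equation}
and therefore
\begin{equation}\label{eq:Tm}
\cT m=g\px\dot h+m\,m[\px U]+m[F].
\end{equation}
The set of real $(t,x,c)$ with $c\notin\Sigma(t,x)$ is open. The reduction used for \eqref{eq:reg} shows that $N$ and $D$ are smooth up to this set. Hence \eqref{eq:Tm} also holds for $c\in u(t,x,\bar I)\setminus\Sigma(t,x)$.

A particle with label $\lambda$ follows $\xi'=u(t,\xi,\lambda)$, so that $\xi''=-g\px\eta(t,\xi)$. Two particles having the same position and velocity at one time thus do so at all times. Since $\omega$ is constant along trajectories, the condition $u(t,x,\lambda)\notin\Sigma(t,x)$ is preserved by the flow. It holds for almost every particle.

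Along such a particle, the derivative of $m(u)$ is $(\cT m)(u)$, and the derivative of $\dot u$ is $-\dot u\,\px u-g\px\dot h+F_2$. The terms $g\px\dot h$ cancel in the sum. Dividing by $\omega$ and using $m(u)=\omega Z-\dot u$, we obtain
\begin{equation}\label{eq:TZ}
(\pt+u\px)Z=-Z\,\px u+(\omega Z-\dot u)\,Z[\px U]+Z[F].
\end{equation}
The coefficient $Z[\px U]$ is bounded, by the second estimate in \eqref{eq:q}.

Next, linearizing the identity $\pt\omega+u\px\omega=\dot\omega[E]$ gives
\[
(\pt+u\px)\dot\omega=-\dot u\,\px\omega+\dot\omega[F].
\]
Finally, differentiating $D(t,x,c_\pm(t,x))=0$ and using \eqref{eq:TN}, we find
\[
(\pt+c_\pm\px)\bigl(N(c_\pm)\bigr)=\Bigl(N[F]+\frac{N[\px U]\,\partial_cN}{\partial_cD}\Bigr)(c_\pm),
\]
and $\px c_\pm=-\px D/\partial_cD$ is bounded.

The right-hand sides of these three transport equations are bounded in $L^2$ by $C(\|\dot U\|_U+\|F\|_U)$. We integrate the first two along the particle flow, which preserves $H\dd x\dd\lambda$, and apply the usual energy estimate to the third. The bounds on $\cR^{\pm1}$ then give the result.
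\end{proof}

\subsection{A priori estimates}

We place ourselves under the hypotheses of Theorem~\ref{thm:wp}. The functions $H_0-H_*$, $u_0-u_*$ and $\pl(u_0-u_*)$ belong to $H^6(\Omega)$, so their derivatives up to order four are continuous and vanish at infinity. The set $\cK=\{U_0(x,\cdot):x\in\R\}\cup\{U_*\}$ is therefore compact in $\cP$. Fix $\eps_0>0$ such that its $3\eps_0$-neighborhood $\cU$ is uniform. We call data \emph{admissible} if their profiles are within $\eps_0$ of $\cK$ and their norm in $\cH^s$ is at most $\|V_0\|_s+1$.

\begin{proposition}\label{prop:apriori}
There are $T,C>0$ such that every regular solution with admissible data, defined on $[0,T']$ with $T'\le T$, has its profiles within $2\eps_0$ of $\cK$ and satisfies
\begin{equation}\label{eq:tame}
\|V(t)\|_k\le C\|V(0)\|_k,\qquad k=s,\ s+1 .
\end{equation}
If $U^\sharp$ is any other solution, possibly with another topography, such that $\|V^\sharp(t)\|_s\le M^\sharp$ and $H^\sharp\ge1/M^\sharp$, then
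\begin{equation}\label{eq:lip}
\|V^\sharp(t)-V(t)\|_0\le C(M^\sharp)\|V^\sharp(0)-V(0)\|_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cB(U_1,U_2)=(H_1u_2+H_2u_1,\,u_1u_2)$. This bilinear map is bounded on $B$, and the flux in \eqref{eq:system} is $\frac12\cB(U,U)+(0,gh)$. For $k\ge1$, set
\[
n_k=\|\px^kU\|_U,\qquad p_k=\|\px^kU\|_{L^2(\R;B)} .
\]

\begin{enumerate}[wide]
\item \emph{Horizontal derivatives.} For $k\ge2$, the Leibniz formula gives
\[
\cL\px^kU=-k\,\cB(\px U,\px^kU)-\frac12\sum_{j=2}^{k-1}\binom{k+1}j\cB(\px^jU,\px^{k+1-j}U)-(0,g\px^{k+1}z_b).
\]
The map $\dot U\mapsto\cB(\px U,\dot U)$ is bounded on $X$. Indeed, with $\psi=\int_0^\lambda(\dot u\,\px H-\dot\varphi\,\pl\px u)$, it sends $(a,\dot\varphi,\dot h)$ to
\[
\bigl(a\,\px u-\omega\psi,\ \dot\varphi\,\px u+\psi,\ \dot h\,\px u(1)+\psi(1)\bigr).
\]
In the sum, we use $|\cdot|_U\lesssim\|\cdot\|_B$ and put the factor of lower order in $L^\infty(\R;B)$. As long as the hypotheses of Proposition~\ref{prop:linear} hold, we get, with $C$ independent of $k$,
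\begin{equation}\label{eq:nk}
n_k(t)\le C_0n_k(0)+C\int_0^t\Bigl(kn_k+\|\px^{k+1}z_b\|_{L^2}
+\sum_{2\le j\le\frac{k+1}2}\binom{k+1}j(p_j+p_{j+1})p_{k+1-j}\Bigr)\dd\tau .
\end{equation}

\item \emph{Full norms.} For $k\in\{s,s+1\}$, let
\[
Y_k=n_k+\|\omega-\omega_*\|_{H^k}+\|U-U_*\|_{H^{k-1}}+\|\pl(u-u_*)\|_{H^{k-1}}+\|\px z_b\|_{H^k}.
\]
Since $n_k$ controls $\px^k$ of $\varphi$, $u$, $h$ and $u|_{\lambda=0}$ in $L^2$, we have
\[
\|V\|_k+\|u-u_*\|_{H^k}\le C_0Y_k .
\]
Conversely, $Y_k\le C(\|V\|_s)\|V\|_k$. This follows from the usual product and commutator estimates, because $\pl u=\omega H$ and $H\dot\omega[\px^kU]=\px^k(\omega H)-\omega\px^kH$.

Suppose that $Y_s\le M$ and that the profiles lie in $\cU$. The functions $\omega$ and $f\in\{H,\pl u\}$ satisfy
\[
(\pt+u\px)(\omega-\omega_*)=0,\qquad(\pt+u\px)(f-f_*)=-f\px u .
\]
The transport is tangent to $\partial\Omega$. The standard energy estimates, in $H^k$ and $H^{k-1}$ respectively, bound the time derivatives of the corresponding norms by $C(M)Y_k$. Equation \eqref{eq:system} gives $\|\pt u\|_{H^{k-1}}\le C(M)Y_k$. In \eqref{eq:nk} we have $j+1\le s-1$ and $k+1-j\le k-1$, so the sum is also at most $C(M)Y_k$. Altogether,
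\[
Y_k(t)\le C_0Y_k(0)+C(M)\int_0^tY_k\dd\tau .
\]
Moreover, the increments of $H$, $u$ and $\pl u$ between times $0$ and $t$ are $O(t)$ in $H^5(\Omega)$ and bounded in $H^6(\Omega)$. They are thus $O(t^{1/2})$ in $H^{11/2}(\Omega)\subset C_b^4(\Omega)$. We choose $M$ larger than $2C_0Y_s(0)$ for all admissible data, and then $T$ small. A continuity argument and Gronwall's lemma give \eqref{eq:tame} and the assertion on the profiles.

\item \emph{Differences.} The difference $\dot U=U^\sharp-U$ satisfies
\[
\cL\dot U=-\tfrac12\px\cB(\dot U,\dot U)-\bigl(0,g\px(z_b^\sharp-z_b)\bigr),\qquad
H\dot\omega=H^\sharp(\omega^\sharp-\omega).
\]
By the second identity, $\|\dot U\|_U+\|\px(z_b^\sharp-z_b)\|_{L^2}$ is comparable to $\|V^\sharp-V\|_0$. By interpolation,
\[
\|\px\cB(\dot U,\dot U)\|_U\lesssim\|(\dot\varphi,\dot u)\|_{H^2}^2
\lesssim\|(\dot\varphi,\dot u)\|_{H^4}\|(\dot\varphi,\dot u)\|_{L^2}\le C(M^\sharp)\|\dot U\|_U .
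\]
Proposition~\ref{prop:linear} and Gronwall's lemma give \eqref{eq:lip}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Construction of the solutions}

Identity \eqref{eq:TZ} was derived around an exact solution, so we regularize the data and leave the equation unchanged. We start from solutions which are analytic in $x$, and propagate their analyticity in the spirit of \cite{AM}.

\begin{proposition}\label{prop:analytic}
Consider admissible data such that $V(0)$ belongs to every $\cH^k$ and has a compactly supported Fourier transform in $x$. Then \eqref{eq:system} has a regular solution on the interval $[0,T]$ of Proposition~\ref{prop:apriori}.
\end{proposition}

\begin{proof}
The proof is divided into two steps.
\begin{enumerate}[wide]
\item \emph{Local solution.} Let $\cA_r$ be the space with norm $\sum_kr^k\|\px^kW\|_{H^1(\R;B)}/k!$. The maps $\cB$ and $A(U_*)$ are bounded on $\cA_r$, and $\px:\cA_r\to\cA_{r'}$ has norm at most $1/(r-r')$ for $r'<r$. These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} for the equation of $W=U-U_*$,
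\[
\pt W=-\px\bigl(A(U_*)W+\tfrac12\cB(W,W)\bigr)-(0,g\px z_b).
\]
It gives a unique solution, continuous in $\cA_{r/2}$, for a time depending only on $r$ and on the norms of $W(0)$ and $(0,\px z_b)$ in $\cA_r$. Our data belong to every $\cA_r$. Let $[0,T')$ be the maximal interval on whose compact subintervals $W$ is continuous in some $\cA_r$.

The solution is regular on these subintervals. Indeed, $\px\eta$ is smooth with bounded derivatives. The trajectories $\xi(t,x,\lambda)$ solve $\xi''=-g\px\eta(t,\xi)$ with smooth initial data, and $\px\xi=\exp\int_0^t\px u$ is bounded below. Along them, $u=\xi'$ and $H=H(0)/\px\xi$. Hence $U$ is smooth with bounded derivatives, and $\inf H>0$. The transport equations for $u-u_*$ and $H-H_*$, with sources $-g\px\eta$ and $-H\px u$, then propagate every $H^k(\Omega)$ norm.

\item \emph{Continuation.} Suppose that $T'\le T$. By Proposition~\ref{prop:apriori}, $Y_{s+1}$ is bounded and \eqref{eq:nk} holds on $[0,T')$. We apply $\px^{k-1}$ to the equation for $u$ and to $\pt f+\px(uf)=0$, for $f=H$ and $f=\pl u$. The energy estimate in $L^2(\Omega)$ gives
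\[
p_{k-1}(t)\le p_{k-1}(0)+C\int_0^t\Bigl(n_k+p_{k-1}+\|\px^kz_b\|_{L^2}+\sum_{1\le j\le k/2}\binom kj(p_j+p_{j+1})p_{k-j}\Bigr)\dd\tau .
\]
Set $\alpha_k=n_k/k!+p_{k-1}/(k-1)!$, so that $p_j\le j!\,\alpha_{j+1}$. The functions $\alpha_2,\dots,\alpha_8$ are bounded because $s+1\ge8$. We combine the last inequality with \eqref{eq:nk}, putting $i=j-1$ in the former and $i=j-2$ in the latter. For $k\ge9$, this yields
\[
\alpha_k(t)\le C+Ck\int_0^t\Bigl(\alpha_k+\sum_{1\le i\le k/2}i\,(\alpha_{i+2}+\alpha_{i+3}+\alpha_{i+4})\,\alpha_{k-i}\Bigr)\dd\tau ,
\]
where $C$ depends on the data but not on $k$. All the indices in the sum are smaller than $k$. We prove by induction that
\begin{equation}\label{eq:induction}
\alpha_k(t)\le Kk^{-3}\rho(t)^{\max(k-4,0)},\qquad\rho(t)=\rho_0e^{Lt},\quad\rho_0\ge1 .
\end{equation}
Fix $K$ so that this holds for $2\le k\le8$. Let $k\ge9$. By the induction hypothesis, the sum is at most $24K^2k^{-3}\rho^{k-4}\sum i^{-2}$. Also $k\int_0^t\rho^{k-4}\le2\rho(t)^{k-4}/L$. As long as \eqref{eq:induction} holds for $\alpha_k$, we thus have
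\[
\alpha_k(t)\le C+C(K)L^{-1}k^{-3}\rho(t)^{k-4}\le\tfrac12Kk^{-3}\rho(t)^{k-4},
\]
provided that $\rho_0$ and $L$ are large, independently of $k$. By continuity, \eqref{eq:induction} holds on $[0,T')$. Hence $W$ is bounded in $\cA_r$ for $r<1/\rho(T)$, and Step 1 extends the solution beyond $T'$. This contradiction shows that $T'>T$.\qedhere
\end{enumerate}
\end{proof}

The passage to the limit follows the method of Bona and Smith \cite{BS}, in the form presented in \cite{IT}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $S_j$ and $e_j$ be as in Appendix~\ref{sec:appendix}. The operators $S_j$ are uniformly bounded and converge strongly to the identity. So there is $j_0$ such that $S_jV_1$ is admissible for all $j\ge j_0$ and all data $V_1$ in a neighborhood of $V_0$. Let $V^j$ be the corresponding regular solution on $[0,T]$. By \eqref{eq:tame} and \eqref{eq:lip},
\[
2^{js}\|V^{j+1}-V^j\|_0+2^{-j}\|V^{j+1}-V^j\|_{s+1}\lesssim e_j(V_1)+e_{j+1}(V_1)
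\]
on $[0,T]$. By \eqref{eq:envelope} and \eqref{eq:sum}, $V^j$ converges in $C([0,T];\cH^s)$ to a limit $V$, and
\begin{equation}\label{eq:tail}
\sup_{[0,T]}\|V-V^j\|_s^2\lesssim\sum_{i\ge j}e_i(V_1)^2\lesssim\sum_{i\ge j}e_i(V_0)^2+\|V_1-V_0\|_s^2 .
\end{equation}
The limit is a solution with data $V_1$, and its profiles lie in $\cU$.

By \eqref{eq:lip}, any solution in the uniqueness class with the same data is also the limit of $V^j$ in $\cH^0$. This proves uniqueness. The Lipschitz bound follows by passing to the limit in \eqref{eq:lip}. For fixed $j$, the map $V_1\mapsto V^j$ is continuous into $C([0,T];\cH^s)$, by interpolation between \eqref{eq:tame} and \eqref{eq:lip}. Together with \eqref{eq:tail}, this proves continuity of the solution map at $V_0$. The same argument applies at every point of the neighborhood.
\end{proof}

\subsection{Non-existence near non-hyperbolic flows}

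Complex characteristics are a known obstruction to solvability for finite-dimensional systems, see \cite{Metivier}. Here the Riemann invariant of \cite[Proposition 4.12]{DEGGS} leads to a short argument.

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
The assertion on generic profiles follows from Step 4 in the proof of Theorem~\ref{thm:diag}, where the perturbations tend to zero in $C^\infty$.

Let $U_1$ be a smooth profile close to $U_*$ whose dispersion function has a zero $c_1$ with $\Im c_1>0$. We may assume that this zero is simple. Indeed, $G[H_1]$ is holomorphic and non-constant in $\Im c>0$, so it suffices to multiply $H_1$ by a constant close to $1$. Let $\theta_1$ be a smooth function supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Let $\theta_2\not\equiv0$ be small, smooth and supported in $[0,1]$. We take
\[
U_0=U_*+\theta_1(x)(U_1-U_*)+(0,\theta_2(x)).
\]
Suppose that a $C^1$ solution exists. For $t=0$ and $|x|\le2$, the function $D$ has the simple zero $c_1+\theta_2(x)$. After reducing $T$, the implicit function theorem continues it to a zero $c(t,x)$ of class $C^1$ on $[0,T]\times[-2,2]$, with $\Im c$ bounded below by a positive constant. Let $r=c+\Gamma(t,x,c)$. By \eqref{eq:Gamma} and $D(c)=0$,
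\[
\pt r+c\,\px r=0,\qquad r(0,x)=r_1+\theta_2(x),
\]
where $r_1$ is a constant. As a map of the plane, $r$ has Jacobian $\Im c\,|\px r|^2\gtrsim|\nabla r|^2$.

Extend $r$ by the constant $r_1$ to $(-1,0]\times(-2,0)$. We obtain a locally Lipschitz map on the connected open set $\bigl((0,T)\times(-2,2)\bigr)\cup\bigl((-1,0]\times(-2,0)\bigr)$, which satisfies $|\nabla r|^2\le C\det\nabla r$ almost everywhere. By the Sto\"ilow factorization \cite[\S5.5]{AIM}, such a map is a holomorphic function composed with a homeomorphism. Being constant on an open set, it is constant. This contradicts $\theta_2\not\equiv0$.
\end{proof}

\section{Particular profiles}\label{sec:examples}

We first check that the Rayleigh and Fj\o rtoft profiles of \cite{CEGP} and \cite[Proposition 4.9]{DEGGS} are covered by Theorem~\ref{thm:wp}. The Rayleigh case corresponds to $v_c=\min u$ or $v_c=\max u$ below. This fact is essentially contained in \cite{CEGP}.

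\begin{proposition}
Let $U\in\cP$ have nowhere vanishing vorticity. If there is $v_c\in u(\bar I)$ such that $(u-v_c)\pl\omega>0$ wherever $u\ne v_c$, then $U$ is hyperbolic.
\end{proposition}

\begin{proof}
The profile is generic. An integration by parts gives
\[
(c-v_c)G[H]=\Bigl[\frac{u-v_c}{\omega(c-u)}\Bigr]_0^1+\int_0^1\frac{(u-v_c)\pl\omega}{\omega^2(c-u)}\dd\lambda ,
\]
which is the Cauchy transform of a positive measure. Hence $\Im\bigl((c-v_c)D\bigr)\ge\Im c$ for $\Im c>0$. So $D$ has no non-real zero, and $\Re D(v_c+i\eps)\ge1$. At the other points of $u(\bar I)\setminus\Sigma$, we have $\Im D\ne0$ by \eqref{eq:jump}.
\end{proof}

The criterion also allows profiles which are far from being monotonic or convex.

\begin{proposition}
Let $n\ge1$. For $M$ large enough, the profile
\[
H=1,\qquad u=M\bigl(2\pi n\lambda+2\sin(2\pi n\lambda)\bigr),
\]
which has $2n$ interior extrema, is hyperbolic.
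\end{proposition}

\begin{proof}
By scaling, we may take $M=1$ and $g$ small. The function $y+2\sin y$ maps each interval $[2\pi k,2\pi(k+1)]$ onto itself. It has there one non-degenerate maximum and one non-degenerate minimum, whose values are distinct and interior to the interval. So the profile is generic.

If it is not hyperbolic, then by \eqref{eq:howard} there is $c\notin\Sigma$ with $\Im c\ge0$, $\Re c\in u(\bar I)$ and $G[1](c)=1/g$. For small $g$, this point is close to some $v_*\in\Sigma$. By the symmetry $\lambda\mapsto1-\lambda$, we may assume that $v_*$ is the value at a local maximum. By \eqref{eq:pole} and \eqref{eq:model}, $G[1]\sim C(c-v_*)^{-p}$ with $C>0$, where $p=1$ at the endpoint and $p=3/2$ at an interior maximum. Since $G[1](c)>0$, the argument of $c-v_*$ is small, and $\Re c>v_*$. This excludes the endpoint, where $v_*=\max u$.

At an interior maximum, let $\chi\ge0$ be a cut-off around it. Since $\Re c>u$ on the support of $\chi$, we have $\Im G[\chi](c)\le0$. The value $v_*$ has exactly one other preimage, at which $\pl^2u>0$. By \eqref{eq:jump} and \eqref{eq:reg}, $\Im G[1-\chi]<0$ near $v_*$. Hence $G[1](c)$ is not real, a contradiction.
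\end{proof}

\begin{remark}
Genericity cannot simply be dropped from Theorem~\ref{thm:wp}. The state of rest $(H,u)=(1/g,0)$ has $D=1-c^{-2}$, whose only zeros are $\pm1$. However, by \cite[Proposition 4.11]{DEGGS}, the profile $\bigl(1/g,\ \eps\tanh(b(2\lambda-1))\bigr)$ has a non-real eigenvalue when $b\tanh b>1$ and $\eps\ne0$ is small. Theorem~\ref{thm:ill} therefore gives smooth data arbitrarily close to rest with no classical solution.
\end{remark}

\appendix
\section{Appendix}\label{sec:appendix}

\paragraph{Cauchy transform.}
For $r\in L^2(\R)$ and $\Im\zeta>0$, let $\cC r(\zeta)=\int_\R r(y)(\zeta-y)^{-1}\dd y$. Then
\begin{equation}\label{eq:cauchy}
\|\cC r(\cdot+i0)\|_{L^2(\R)}+\|\cC r\|_{L^2(i\R_+)}\lesssim\|r\|_{L^2},\qquad
\|\cC r\|_{C^{0,1/2}(\{\Im\zeta\ge0\})}\lesssim\|r\|_{H^1},
\end{equation}
where the H\"older norm includes the supremum. Indeed, $\cC r(\zeta)=-i\int_0^\infty e^{i\zeta\tau}\hat r(\tau)\dd\tau$. The three bounds follow respectively from Plancherel's theorem, the boundedness of the Laplace transform on $L^2(\R_+)$, and the Cauchy--Schwarz inequality.

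\paragraph{Regularization of the data.}
The data lie in the closed subspace of $\cH^s$ on which the first component vanishes at $\lambda=0$ and equals the third at $\lambda=1$. On this subspace there are uniformly bounded linear operators $S_j$, $j\ge0$, converging strongly to the identity, with the following properties. Each $S_jV$ belongs to every $\cH^k$ and has a compactly supported Fourier transform in $x$, and
\begin{equation}\label{eq:envelope}
\sum_je_j(V)^2\lesssim\|V\|_s^2,\qquad e_j(V)=2^{-j}\|S_jV\|_{s+1}+2^{js}\|S_{j+1}V-S_jV\|_0 .
\end{equation}
To construct them, let $P_j$ be the Fourier truncation to frequencies at most $2^j$, applied after a Sobolev extension to $\R^2$ in the case of functions on $\Omega$. By Plancherel's theorem, $P_j$ has all the required properties except for the boundary conditions. We use it for the last four components. The first component is $\lambda(h-h_*)+f$, with $f=0$ on $\partial\Omega$. We replace it by
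\[
\lambda P_j(h-h_*)+P_jf-\theta(2^j\lambda)\,(P_jf)|_{\lambda=0}-\theta(2^j(1-\lambda))\,(P_jf)|_{\lambda=1},
\]
where $\theta\in C_c^\infty((-1,1))$ and $\theta(0)=1$. The traces of $P_jf$ are those of $P_jf-f$. Their norms in $L^2(\R)$ are thus bounded by a multiple of
\[
2^{j/2}\|P_jf-f\|_{L^2}+2^{-j/2}\|P_jf-f\|_{H^1}=2^{j(1/2-s)}\gamma_j,\qquad\sum_j\gamma_j^2\lesssim\|f\|_{H^s}^2 .
\]
So the last two terms are $O(2^{j(k-s)}\gamma_j)$ in $H^k(\Omega)$ for every $k\ge0$, and all the properties are preserved.

Finally, for any sequence $(W_j)$ in $\cH^{s+1}$,
\begin{equation}\label{eq:sum}
\Bigl\|\sum_jW_j\Bigr\|_s^2\lesssim\sum_j\bigl(2^{js}\|W_j\|_0+2^{-j}\|W_j\|_{s+1}\bigr)^2 .
\end{equation}
After extension, this follows from the Cauchy--Schwarz inequality in Fourier variables, since $\sum_j(4^{js}+4^{-j}\tau^{2s+2})^{-1}\lesssim\tau^{-2s}$ for $\tau\ge1$.

\begin{thebibliography}{99}\small

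\bibitem{AM} S. Alinhac and G. M\'etivier, Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires, \emph{Invent. Math.} \textbf{75} (1984), 189--204.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{Baradat} A. Baradat, Nonlinear instability in Vlasov type equations around rough velocity profiles, \emph{Ann. Inst. H. Poincar\'e C} \textbf{37} (2020), 489--547.

\bibitem{Benney} D. J. Benney, Some properties of long nonlinear waves, \emph{Stud. Appl. Math.} \textbf{52} (1973), 45--50.

\bibitem{Besse} N. Besse, On the waterbag continuum, \emph{Arch. Ration. Mech. Anal.} \textbf{199} (2011), 453--491.

\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London A} \textbf{278} (1975), 555--601.

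\bibitem{Brenier} Y. Brenier, Homogeneous hydrostatic flows with convex velocity profiles, \emph{Nonlinearity} \textbf{12} (1999), 495--512.

\bibitem{CEGP} A. A. Chesnokov, G. A. El, S. L. Gavrilyuk and M. V. Pavlov, Stability of shear shallow water flows with free surface, \emph{SIAM J. Appl. Math.} \textbf{77} (2017), 1068--1087.

\bibitem{DEGGS} B. Di Martino, C. El Hassanieh, E. Godlewski, J. Guillod and J. Sainte-Marie, Hyperbolicity of a semi-Lagrangian formulation of the hydrostatic free-surface Euler system, \emph{Nonlinearity} \textbf{38} (2025), 015018; arXiv:2308.15083.

\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations, \emph{Arch. Ration. Mech. Anal.} \textbf{221} (2016), 1317--1344.

\bibitem{HKR} D. Han-Kwan and F. Rousset, Quasineutral limit for Vlasov--Poisson with Penrose stable data, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} (2016), 1445--1495.

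\bibitem{IT} M. Ifrim and D. Tataru, Local well-posedness for quasi-linear problems: a primer, \emph{Bull. Amer. Math. Soc.} \textbf{60} (2023), 167--194.

\bibitem{IKZ} M. Ignatova, I. Kukavica and M. Ziane, Local existence of solutions to the free boundary value problem for the primitive equations of the ocean, \emph{J. Math. Phys.} \textbf{53} (2012), 103101.

\bibitem{KTVZ} I. Kukavica, R. Temam, V. Vicol and M. Ziane, Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain, \emph{J. Differential Equations} \textbf{250} (2011), 1719--1746.

\bibitem{MW} N. Masmoudi and T. K. Wong, On the $H^s$ theory of hydrostatic Euler equations, \emph{Arch. Ration. Mech. Anal.} \textbf{204} (2012), 231--271.

\bibitem{Metivier} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, \emph{Contemp. Math.} \textbf{368} (2005), 337--356.

\bibitem{Morrison} P. J. Morrison, Hamiltonian description of Vlasov dynamics: action-angle variables for the continuous spectrum, \emph{Transport Theory Statist. Phys.} \textbf{29} (2000), 397--414.

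\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} \textbf{12} (1977), 629--633.

\bibitem{Penrose} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma, \emph{Phys. Fluids} \textbf{3} (1960), 258--265.

\bibitem{Renardy} M. Renardy, Ill-posedness of the hydrostatic Euler and Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} \textbf{194} (2009), 877--886.

\bibitem{T85} V. M. Teshukov, On the hyperbolicity of long wave equations, \emph{Dokl. Akad. Nauk SSSR} \textbf{284} (1985), 555--559.

\bibitem{T92} V. M. Teshukov, On Cauchy problem for long wave equations, in \emph{Free Boundary Problems in Continuum Mechanics}, Internat. Ser. Numer. Math. \textbf{106}, Birkh\"auser, 1992.

\bibitem{T94} V. M. Teshukov, Long waves in an eddying barotropic liquid, \emph{J. Appl. Mech. Tech. Phys.} \textbf{35} (1994), 823--831.

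\bibitem{TS} V. M. Teshukov and M. M. Sterkhova, Characteristic properties of the system of equations of a shear flow with nonmonotonic velocity profile, \emph{J. Appl. Mech. Tech. Phys.} \textbf{36} (1995), 367--372.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, Linear inviscid damping and enhanced dissipation for the Kolmogorov flow, \emph{Adv. Math.} \textbf{362} (2020), 106963.

\bibitem{Zakharov} V. E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 89--98.

\end{thebibliography}
\end{document}
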